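# The Cost of Endogeneity for Uniform Convergence in Nonparametric Cointegrating Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the uniform error of local polynomial estimators of a structural nonlinear cointegrating regression, on the maximal domains of Duffy (2017). We improve his rates in three ways. First, we remove the logarithmic penalty for endogeneity, and find the exact constant in the stochastic error. This constant depends on the disturbances only through their variance. Second, we allow the self-similarity index $H$ of the regressor to take any value in $(0,1)$, and the disturbances to have long memory. When $H<1/3$ an endogeneity bias appears, which we identify. Third, we show that for smoothness $s$, kernel estimators attain the exogenous minimax rate whenever $H>s/(3s+1)$, with the minimax constant if $s\le1$. An instrumented estimator attains that rate for every $H$ if the regressor's innovations have moments of all orders. No fixed number of moments is enough for this conclusion.

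## 1 Introduction

An integrated regressor spreads its observations over a growing range, so that those falling near a given point are few and scattered through time. For this reason, kernel estimators of a cointegrating relation are pointwise consistent even when the regressor is endogenous (Wang and Phillips, 2009, 2016). It is less clear whether endogeneity is equally harmless when the whole regression function is to be estimated at once.

We study this question in the model
$$y_t=m_0(x_t)+u_t,\qquad t=1,\dots,n. \tag{1.1}$$
Here $x_t$ is the partial sum of a linear process, with scale $d_n=n^{H+o(1)}$, and $u_t$ is a stationary linear process that may depend on it. A window of width $h$ holds about $e_nh$ observations, where $e_n:=n/d_n$.

For exogenous regressors, uniform stochastic errors of order $(\log n/e_nh)^{1/2}$ are obtained by Wang and Chan (2014) and Chan and Wang (2014); see also Gao, Kanaya, Li and Tjøstheim (2015). Li, Liu, Wang and Wu (2017) derive a Gumbel limit for a unit root regressor and i.i.d. errors. For endogenous regressors, the best uniform result known to us is that of Duffy (2017). He obtains the order $\log n/(e_nh)^{1/2}$, on domains holding an arbitrarily large share of the sample. He requires $H>1/3$ and rapidly decaying serial dependence in $u_t$, and suggests that local polynomial estimators should be minimax optimal.

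We show that, for every $H\in(0,1)$, the uniform error on these domains is at most of order
$$h^s+\Big(\frac{\log n}{e_nh}\Big)^{1/2}+\frac1{d_n}+n^{\delta-1/2},$$
where $\delta$ is any positive number exceeding the memory parameter of $u_t$ (with $\delta>1/6$ if $H=1/3$). Under Duffy's hypotheses the last two terms are negligible. We find the exact constant in the second term (Theorem 2.2), and show that the third is really present (Theorem 2.3). We then ask whether any estimator must pay for endogeneity. None need do so if the regressor has light tails, but every estimator may have to if the tails are heavy and $H$ is small (Theorem 2.4).

The proofs start from the martingale decomposition by lags of Duffy (2016, 2017), and from the characteristic function estimates used there and by Jeganathan (2004). We apply these separately at each dyadic spatial scale. The logarithm is saved by a decoupling lemma, which bounds all the conditional variances simultaneously without loss.

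**Notation.** $c$ and $C$ are positive constants that may change from line to line. We write $a\lesssim b$ for $a\le Cb$, $a\asymp b$ for $a\lesssim b\lesssim a$, and $a\lesssim_pb$ for $a=O_p(b)$. 'W.p.a.1' means with probability approaching one. For a function $f$, $\|f\|_V$ is its total variation, $f_h(y):=h^{-1}f(y/h)$ and $f^{[i]}(y):=y^if(y)$. Its *spectrum* is the support of its Fourier transform. $\langle\mathcal M\rangle$ is the conditional variance, or bracket, of a martingale $\mathcal M$.

## 2 Discussion of results

### 2.1 Model and assumptions

**Assumption 1.**

(i) $\zeta_t=(\epsilon_t,\eta_t)$ is i.i.d. For some slowly varying $\{\varrho_n\}$, $(n^{1/\alpha}\varrho_n)^{-1}\sum_{t=1}^n\epsilon_t$ has a nondegenerate strictly stable limit of index $\alpha\in(0,2]$, symmetric if $\alpha=1$. The characteristic function $\psi$ of $\epsilon_0$ is in $L^{p_0}$ for some $p_0<\infty$. Also $\mathbb E\eta_0=0$, $\mathbb E|\epsilon_0\eta_0|<\infty$, and $\mathbb E|\eta_0|^q<\infty$ for some $q>2$.

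(ii) $x_t=\sum_{r=1}^t\sum_{l\ge0}\phi_l\epsilon_{r-l}$, where either

- (a) $\alpha>1$, $\sum|\phi_l|<\infty$ and $\sum\phi_l\neq0$, in which case $H:=1/\alpha$; or
- (b) $\phi_l\sim l^{H-1-1/\alpha}\pi_l$ for a positive slowly varying $\{\pi_l\}$ and $H\in(0,1)\setminus\{1/\alpha\}$, with $\sum\phi_l=0$ if $H<1/\alpha$.

(iii) $u_t=\sum_{l\ge0}\theta_l\eta_{t-l}$, where $\theta_l=O(l^{\delta_0-1})$ for some $\delta_0<1/2$, and $\sigma^2:=\mathbb Eu_0^2>0$.

*Remark 2.1.* Duffy (2017) further requires $H>1/3$ and $\sum|\theta_l|l^{7/6}<\infty$. The latter implies (iii) with $\delta_0=-1/6$.

Let $\hat m_p$ be the local polynomial estimator of degree $p\geq0$, with kernel $K$ and a possibly data-dependent bandwidth $h=h_n$.

**Assumption 2.** $m_0$ is $p$ times differentiable.

**Assumption 3.**

(i) $K$ has bounded variation and support in $[-1,1]$, $\int K=1$, and $\mathcal K:=[\int K^{[i+j]}]_{i,j=0}^p$ is nonsingular.

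(ii) $h\in[\underline h_n,\bar h]$ w.p.a.1, where $\bar h<\infty$ and $\underline h_n:=n^{2r_0}/e_n$ for some $r_0>1/q$.

These assumptions are in force throughout. Let $K^*$ be the equivalent kernel, that is, the first element of $\mathcal K^{-1}(K^{[0]},\dots,K^{[p]})'$.

### 2.2 Asymptotic behaviour of the regressor process

Put $a_l:=\sum_{j\le l}\phi_j$. By Karamata's theorem, $|a_l|\sim c_l$ for a positive sequence $\{c_l\}$ that is regularly varying with index $H-1/\alpha$. Set
$$d_l:=l^{1/\alpha}\varrho_lc_l,\qquad e_l:=l/d_l .$$
Then $x_n/d_n$ converges in distribution (Kasahara and Maejima, 1988; Duffy, 2016, Proposition 2.1). We need no other limit theorem for the regressor.

Define the *covariance* and *occupation* processes
$$\mathcal Sg(x):=\sum_{t=1}^ng(x_t-x)u_t,\qquad \mathcal Tg(x):=\sum_{t=1}^ng(x_t-x),$$
and the signal $\mathcal L_n:=e_n^{-1}\mathcal TK_h$. For a fixed $\varepsilon>0$, let
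$$A_n^\varepsilon:=\{x:\mathcal L_n(x)\ge\varepsilon\},\qquad E_n:=\{\sup\nolimits_x\mathcal L_n(x)\ge2\varepsilon\}.$$
By taking $\varepsilon$ small, the share of the sample in $A_n^\varepsilon$ can be brought as near to one as desired, with high probability, for every $H\in(0,1)$ (Duffy, 2016, Section 5). Hence so can $\liminf\mathbb P(E_n)$.

### 2.3 Order estimates

Fix $\delta\in(\delta_0\vee0,1/2)$, taking $\delta>1/6$ if $H=1/3$. Define
$$\varsigma_n:=\Big\{\frac{2\log(d_n/h)}{e_nh}\Big\}^{1/2}\asymp\Big(\frac{\log n}{e_nh}\Big)^{1/2},\qquad b_n:=\frac1{d_n}+n^{\delta-1/2}.$$

**Theorem 2.1.** *Let $f$ have bounded variation and compact support.*

*(i) $e_n^{-1}\|\mathcal Sf_h\|_\infty\lesssim_p\varsigma_n+b_n$. If $\int f=0$, then also $e_n^{-1}\|\mathcal Tf_h\|_\infty\lesssim_p\varsigma_n+hb_n$.*

*(ii) If $h=o_p(1)$, then for every compact interval $I$ of positive length,*
$$\frac1{e_n}\sup_{d_nI}|\mathcal Sf_h|=\Big\{\sigma\|f\|_2\sup_{d_nI}|\mathcal L_n|^{1/2}+o_p(1)\Big\}\varsigma_n+O_p(b_n).$$

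The proof is in Section 5.

*Remark 2.2.* If $H>1/3$ and $\delta_0<H/2$, we can choose $\delta$ so that $b_n=o(e_n^{-1/2})$. Then $b_n$ is negligible for every bandwidth. For larger $\delta_0$, the exponent $\delta_0-1/2$ is that at which a constant can be estimated in long memory noise (Adenstedt, 1974).

### 2.4 Rates of uniform convergence

For $s\in(p,p+1]$, measure the smoothness of $m_0$ by
$$L_n:=\sup_{x\in A_n^\varepsilon}\ \sup_{0<|y|\le h}|y|^{-s}\Big|m_0(x+y)-\sum_{i\le p}m_0^{(i)}(x)y^i/i!\Big|.$$
Let $\bar m_i$ be the supremum of $|m_0^{(i)}|$ over the $h$-neighbourhood of $A_n^\varepsilon$. For the local linear estimator with $s=2$, we have $L_n\le\bar m_2$.

**Theorem 2.2.** *For every $\varepsilon>0$,*
$$\sup_{A_n^\varepsilon}|\hat m_p-m_0|\lesssim_ph^sL_n+\varsigma_n+b_n. \tag{2.1}$$
*If $h=o_p(1)$, then on $E_n$,*
$$\sup_{A_n^\varepsilon}|\hat m_p-m_0|=\Big\{\frac{\sigma\|K^*\|_2}{\varepsilon^{1/2}}+o_p(1)\Big\}\varsigma_n+O_p(h^sL_n+b_n). \tag{2.2}$$
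*If $p=0$, $\int K^{[1]}=0$ and $m_0$ is twice differentiable, then $h^sL_n$ may be replaced in both displays by $h\bar m_1(\varsigma_n+hb_n)+h^2\bar m_2$.*

*Remark 2.3.* Duffy's bound on the stochastic error is of order $\varepsilon^{-1}\log n/(e_nh)^{1/2}$. Theorem 2.2 improves both the power of $\log n$ and that of $\varepsilon$, and shows that neither can be improved again. The leading term in (2.2) is the same as for i.i.d. disturbances independent of the regressor.

We next show that the term $d_n^{-1}$ cannot be dropped. Fix an even Schwartz function $\varphi$ for which $\int\varphi(y)\mathrm e^{\mathrm i\lambda y}dy$ equals $1$ when $|\lambda|\le1$ and $0$ when $|\lambda|\ge2$. Then $\Lambda_n:=e_n^{-1}\mathcal T\varphi$ is a smooth version of the signal.

**Theorem 2.3.** *Suppose $H<1/3$, $\delta_0<1/2-H$ and $h^sL_n+\varsigma_n=o_p(d_n^{-1})$. Let $\gamma_{xu}:=\mathbb E(\epsilon_0\eta_0)\sum_l\theta_la_l$. Then*
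$$\sup_{A_n^\varepsilon}\Big|\hat m_p-m_0+\gamma_{xu}\frac{\Lambda_n'}{\Lambda_n}\Big|=o_p(d_n^{-1}).$$
*If $\gamma_{xu}\ne0$, there is a $c>0$ such that $\mathbb P\big(E_n\cap\{\sup_{A_n^\varepsilon}|\hat m_p-m_0|<c/d_n\}\big)\to0$.*

*Remark 2.4.* This is a nonparametric counterpart of the least squares bias in linear fractional cointegration (Robinson and Marinucci, 2001). The derivative of local time likewise governs additive functionals of fractional Brownian motion when $H<1/3$ (Jaramillo, Nourdin, Nualart and Peccati, 2021).

### 2.5 Minimax optimality

Let $\Sigma(s,L)$ be the class of functions whose $p$th derivative is Hölder continuous, with exponent $s-p$ and constant $L$. Fix $\Psi\in\Sigma(s,1)$ of bounded variation, supported in $[-1,1]$, with $\Psi(0)>0$. When $s\le1$, take $\Psi(y)=(1-|y|^s)_+$. In this subsection $h$ is the solution of
$$\varepsilon L^2\|\Psi\|_2^2\,e_nh^{2s+1}=2\sigma^2\log(d_n/h). \tag{2.3}$$
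Thus $h^s\asymp(\log n/e_n)^{s/(2s+1)}=n^{-\nu+o(1)}$, where $\nu:=(1-H)s/(2s+1)$. For an estimator $\tilde m$, write $\mathcal R(\tilde m):=\sup_{A_n^\varepsilon}|\tilde m-m_0|$.

**Theorem 2.4.** *Suppose $1/q<\nu$ and $\delta_0<1/2-\nu$.*

*(i) If $\{u_t\}$ is i.i.d. Gaussian and independent of $\{x_t\}$, then for every $\iota>0$,*
$$\inf_{\tilde m}\sup_{m_0\in\Sigma(s,L)}\mathbb P\{\mathcal R(\tilde m)\ge(1-\iota)\Psi(0)Lh^s\}\ge\mathbb P(E_n)-o(1).$$

*(ii) If $H>s/(3s+1)$, then $\mathcal R(\hat m_p)\lesssim_ph^s$ uniformly over $\Sigma(s,L)$. If also $s\le1$ and $K=\Psi/\int\Psi$, then $\mathcal R(\hat m_0)\le\{1+o_p(1)\}Lh^s$.*

*(iii) If $\epsilon_0$ has moments of all orders, then for every $H\in(0,1)$ there is an estimator with $\mathcal R(\tilde m)\lesssim_ph^s$ uniformly over $\Sigma(s,L)$.*

*(iv) Let $\beta>2$ and $\beta H<\nu$. There are a $c>0$, and a regressor for which $\epsilon_0$ has all moments of order below $\beta$, such that the following holds for infinitely many $n$. There are two models with this regressor, with $m_0\in\Sigma(s,L)$, and with i.i.d. disturbances whose moments of each order are bounded in $n$. Every estimator has*
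$$\mathbb P\{\mathcal R(\tilde m)\ge n^ch^s\}\ge\tfrac12\mathbb P(E_n)-o(1)$$
*in at least one of them.*

*Remark 2.5.* The rate in (i) has the form of Stone's (1982), and the constant that of Korostelev's (1993); see also Gaïffas (2007) for i.i.d. designs. The local linear estimator is thus rate optimal when $H>2/7$. The estimator in (iii) uses lags of the regressor as instruments at coarse spatial scales. It is of the minimum distance type of Nemirovski (1985), and its tuning depends on $s$, $L$ and $\{d_l\}$. The rate bounds in (ii) and (iii) are uniform over disturbances of the kind in (iv).

*Remark 2.6.* Three matters are left open. We do not find the minimax rate for heavy-tailed regressors with $H\le s/(3s+1)$. The memory term in $b_n$ is sharp only in its exponent. Finally, Assumption 3 excludes the endpoint $r_0=1/q$, which Duffy (2017) allows.

Theorems 2.2–2.4 are proved in Section 6.

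## 3 Preliminaries

Fix $\delta_1\in(\delta_0\vee0,\delta)$ and $r_1\in(1/q,r_0)$. Put $B:=n^{1/q}$ and $D_0:=n^{2r_1}/e_n$, so that
$$B^2\lesssim n^{-c}e_nD_0,\qquad D_0\lesssim n^{-c}\underline h_n\lesssim n^{-c}.$$
Let $\Omega_n$ be the event that $|\eta_t|\le(n+|t|)^{1/q}$ for all $t\le n$, and $\max_{1\le t\le n}|x_t|\le n^C$. For large $C$, $\mathbb P(\Omega_n)\to1$. Indeed $\mathbb E|\eta_0|^q<\infty$, and $\mathbb E|x_1|^\gamma<\infty$ for $\gamma$ slightly below $\alpha$, because $\sum|\phi_l|^\gamma<\infty$.

We write $X\prec Y$ if
$$\mathbb P(\Omega_n\cap\{|X|>n^\iota Y\})=O(n^{-Q})\quad\text{for all }\iota,Q>0,$$
uniformly in any parameters. Such bounds hold simultaneously for polynomially many parameter values.

Let $\mathbb E_r$ denote expectation given $\mathcal F_r:=\sigma(\zeta_t,t\le r)$. For $0\le j\le t$, the variables
$$x_t^{(j)}:=x_t-\sum_{l<j}a_l\epsilon_{t-l},\qquad u_t^{(j)}:=\sum_{l\ge j}\theta_l\eta_{t-l}$$
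are $\mathcal F_{t-j}$-measurable. Lags never exceed $n$, and in size estimates the lag $0$ is read as $1$.

**Lemma 3.1.** *(i) If $\mathcal M=\sum\xi_t$ is a martingale, then*
$$\mathbb P\{|\mathcal M|\ge z,\ \langle\mathcal M\rangle\le v,\ \max|\xi_t|\le b\}\le2\exp\{-z^2/(2v+2bz)\}.$$
*(ii) Let $Z_t\ge0$ be adapted to $\{\mathcal G_t\}$, with $\mathbb E[\sum_{t'\ge t}Z_{t'}\mid\mathcal G_t]\le V$ on $\{Z_t>0\}$. Then $Z:=\sum Z_t$ satisfies $\mathbb EZ^\ell\le\ell!\,V^{\ell-1}\mathbb EZ\le\ell!\,V^\ell$ for all integers $\ell\geq1$. In particular $Z\prec V$.*

*Proof.* Part (i) is Freedman's (1975) inequality, applied to the supermartingale differences $(\pm\xi_t)\wedge b$. Part (ii) is the moment argument of Kac and Khas'minskii. Bound $Z^\ell$ by $\ell!$ times a sum over ordered indices, and sum out the last index repeatedly. Conditioning at the first $t$ with $Z_t>0$ gives $\mathbb EZ\le V$. ∎

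A *scale* is a number $D\in[(2e_n)^{-1},2d_n]$. Its associated time is $k=k(D):=\min\{j\ge1:d_j\ge D\}$ if $D\ge1$, and $k:=1$ otherwise. Then
$$d_k\asymp D\vee1,\qquad k\lesssim n,\qquad k/D\lesssim e_n .$$
For a fixed $R\ge2$, let $\mathcal B_D:=\{(RD)^{-1}\le|\lambda|\le R/D\}$, omitting the lower bound when $D\ge d_n$. We write $\varpi_j$ for $\exp\{-c(j/k)^c\}$. Since $c$ may change, $\varpi_j$ absorbs powers of $1+j/k$.

**Lemma 3.2.** *Let $\lambda\in\mathcal B_D$. Then*

*(i) $1-|\psi(a_j\lambda)|^2\lesssim j^{-1}(1+j/k)^C$.*

*There is also a $k_0$ such that, if $j\ge k_0$ and $J\subset[j/2,j)$ contains at least $j/8$ integers, then*

*(ii) $\prod_{l\in J}|\psi(a_l\lambda)|\lesssim\varpi_j$; and*

*(iii) $\sum_{l\in J}a_l\epsilon_{-l}$ has a density bounded by $C/d_j$.*

*Proof.* The function $\omega:=1-|\psi|^2$ is regularly varying at zero with index $\alpha$, and $j\omega(c_j/d_j)\asymp1$. Since $\psi\in L^{p_0}$, $\omega$ is bounded below outside each neighbourhood of zero. Potter's bounds therefore give
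$$j\omega(zc_j/d_j)\lesssim1+z^3\quad(z>0),\qquad j\omega(zc_j/d_j)\gtrsim z^{\alpha/2}\wedge j\quad(z\ge1).$$
Take $z=|a_l\lambda|d_j/c_j$ with $l\in[j/2,j]$. If $D\ge1$ then $z\lesssim d_j/d_k$, which gives (i); for $D<1$, (i) is trivial. If $D<d_n$ and $j\geq k_0$ then $z\gtrsim d_j/d_k$, which gives (ii) because $|\psi|\le\mathrm e^{-\omega/2}$; for $D\ge d_n$, (ii) is trivial.

By Hölder's inequality, the characteristic function in (iii) has $L^1$ norm at most $Cc_j^{-1}\int|\psi|^{j/8}$. The integral over $[-1,1]$ is $O(c_j/d_j)$, by the lower bound on $\omega$. The rest is $O(\mathrm e^{-cj})$. ∎

Call $w_t=\sum_{l\ge j}\vartheta_l\tilde\eta_{t-l}$ a *weight* if $|\vartheta_l|\lesssim l^{\delta_1-1}$, and $\tilde\eta_t$ is a centred function of $\zeta_t$ with $|\tilde\eta_t|\lesssim1+|\eta_t|$.

**Lemma 3.3.** *Let $w_t$ be a weight, and let $\Gamma\ge0$ satisfy $\|\Gamma\|_1\le1$ and $\|\Gamma\|_\infty\lesssim1/D$. Put $\Gamma_t:=\Gamma(x_t^{(j)}-x)$ for $j\vee1\le t\le n$.*

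*(i) $\mathbb E_{t-i}w_t\prec\|w_0\|_2+Bi^{\delta_1-1}$ for $j\le i\le t$.*

*(ii) Lemma 3.1(ii) applies to $\{\Gamma_t\}$, with $V\lesssim e_n(1+j/k)$.*

*(iii) $\sum_t\Gamma_tw_t^2\prec e_n(1+j/k)\|w_0\|_2^2+j^{2\delta_1-1}B^2(1+D^{-1})$.*

*Proof.* (i) On $\Omega_n$ we may multiply $\tilde\eta_{t-l}$ by the indicator of $|\eta_{t-l}|\le(n+|t-l|)^{1/q}$. The terms with $l\ge i$ are then bounded by $Cl^{\delta_1-1}(n+l)^{1/q}\lesssim Bi^{\delta_1-1}$. Their means sum to at most $C\sum_ll^{\delta_1-1}(n+l)^{1/q-1}\lesssim Bn^{\delta_1-1}$. Now apply Bernstein's inequality.

(ii) Condition on $\mathcal F_r$ with $r\geq0$, and put $i=t-r$. If $i\ge2j\vee k_0$, then $\mathbb E_r\Gamma_t\lesssim1/d_i$ by Lemma 3.2(iii), and $\sum_{i\le n}d_i^{-1}\lesssim e_n$. The other terms total $O(j/D)=O(e_nj/k)$.

(iii) Let $\gamma_i:=n^\iota(\|w_0\|_2+Bi^{\delta_1-1})$. Let $G_r$ be the event that $|\mathbb E_rw_{r+i}|\le\gamma_i$ for all $j\le i\le n-r$. By (i), it suffices to bound the sum of $Z_t:=\Gamma_tw_t^2\mathbf 1_{G_{t-j}}$. Each $Z_t$ is $O(\gamma_j^2/D)$.

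For $i=t-r\ge2j\vee k_0$, split $w_t-\mathbb E_rw_t$ into its even and odd lags. Given either set of innovations, the other supplies a density bound by Lemma 3.2(iii). Hence $\mathbb E_rZ_t\lesssim\gamma_i^2/d_i$ on $G_r$. So Lemma 3.1(ii) applies with $V\lesssim j\gamma_j^2/D+\sum_{j\le i\le n}\gamma_i^2/d_i$, which gives the result. ∎

**Lemma 3.4.** *Let $Z_t$ be $\mathcal F_t$-measurable, with $|Z_t|\lesssim1/D$. Suppose $\mathbb E_r|Z_t|\lesssim1/d_{t-r}$ whenever $0\le r\le t-CM$. Then for $1\le i\le M$,*
$$\sum_{t=i}^n(Z_t-\mathbb E_{t-i}Z_t)\prec M^2(e_n/D)^{1/2}.$$

*Proof.* The left side is the sum over $j<i$ of the martingales $\sum_t(\mathbb E_{t-j}-\mathbb E_{t-j-1})Z_t$. Their increments are $O(1/D)$. Their brackets are at most $CD^{-1}\sum_t\mathbb E_{t-j-1}|Z_t|\prec Me_n/D$, by Lemma 3.1(ii). Apply Lemma 3.1(i). ∎

Finally we set up a Littlewood–Paley decomposition. Let $D$ run over the powers of two from $D_*\in((2e_n)^{-1},e_n^{-1}]$ to $D^*\in[d_n,2d_n)$. Put
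$$g_D:=\varphi_D-\varphi_{2D}\quad(D<D^*),\qquad g_{D^*}:=\varphi_{D^*}.$$
Then $g_D$ has spectrum in $\mathcal B_D$, and $\sum_{D'\ge D}g_{D'}=\varphi_D$. Also $g_D=\tilde g_D*g_D$, where $\tilde g_D:=\varphi_{D/2}-\varphi_{4D}$ for $D<D^*$ and $\tilde g_{D^*}:=\varphi_{D^*/2}$.

On $\Omega_n$, the functions $\mathcal Sg_D$ and $\mathcal Tg_D$ have polynomially bounded derivatives, and are negligible outside an interval of polynomial length. Their suprema may therefore be taken over a deterministic grid of $O(n^C)$ points, with error $O(n^{-1})$.

## 4 Controlling the covariance process at a single scale

Let $g(y)=\int\hat g(\lambda)\mathrm e^{\mathrm i\lambda y}d\lambda$ be real, with $|\hat g|\lesssim1$ and spectrum in $\mathcal B_D$. Put $\chi(z):=\mathbb E\eta_0\mathrm e^{\mathrm iz\epsilon_0}$, and
$$\Phi_j(\lambda):=\prod_{l<j}\psi(a_l\lambda),\qquad\Upsilon_j(\lambda):=\sum_{l<j}\theta_l\chi(a_l\lambda)\prod_{l'<j,\ l'\ne l}\psi(a_{l'}\lambda).$$
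Then
$$\mathbb E_{t-j}\,\mathrm e^{\mathrm i\lambda x_t}u_t=\mathrm e^{\mathrm i\lambda x_t^{(j)}}\{\Phi_j(\lambda)u_t^{(j)}+\Upsilon_j(\lambda)\}.$$
Differencing in $j$ gives
$$\mathcal Sg=\mathbb E_0\mathcal Sg+\sum_{j<n}(\mathcal M_{1j}+\mathcal M_{2j}+\mathcal M_{3j}).$$
Each $\mathcal M_{ij}(x)$ is a martingale of the form
$$\sum_{t=j+1}^nw_t\int\hat g(\lambda)\,\xi(\lambda,\zeta_{t-j})\,\mathrm e^{\mathrm i\lambda(x_t^{(j+1)}-x)}d\lambda .$$
With $\Delta_j:=\mathrm e^{\mathrm i\lambda a_j\epsilon}-\psi(a_j\lambda)$, its ingredients are as follows.

| | $w_t$ | $\xi(\lambda,(\epsilon,\eta))$ |
|---|---|---|
| $\mathcal M_{1j}$ | $1$ | $\Upsilon_j\Delta_j$ |
| $\mathcal M_{2j}$ | $u_t^{(j+1)}$ | $\Phi_j\Delta_j$ |
| $\mathcal M_{3j}$ | $1$ | $\theta_j\Phi_j\{\eta\,\mathrm e^{\mathrm i\lambda a_j\epsilon}-\chi(a_j\lambda)\}$ |

The same decomposition holds for $\mathcal Tg$, with only $\mathcal M_{1j}$ present and $\Phi_j$ in place of $\Upsilon_j$.

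Each bracket has the form $\sum_tw_t^2\,\Gamma(x_t^{(j+1)}-x)$, where $\Gamma\ge0$ has spectrum in $[-2R/D,2R/D]$. By Plancherel's theorem and the Cauchy–Schwarz inequality,
$$\|\Gamma\|_1+D\|\Gamma\|_\infty\lesssim D^{-1}\sup_{\lambda\in\mathcal B_D}\|\xi(\lambda,\zeta_0)\|_2^2. \tag{4.1}$$
Let $\tau_j$ be the sum, over the martingales at lag $j$, of $\|w_t\|_2\sup_{\mathcal B_D}\|\xi(\lambda,\zeta_0)\|_2$.

We have $|\chi(z)|\lesssim1\wedge|z|$. Since $\alpha\le2$, we also have $\sum_{l<j}|\theta_la_l|\lesssim1+j^{\delta_1-1/2}d_j$. Put $\beta_D:=(D\vee1)^{-1}+k^{\delta_1-1/2}$. Lemma 3.2 then gives, on $\mathcal B_D$,
$$|\Phi_j|\lesssim\varpi_j,\qquad|\Upsilon_j|\lesssim\beta_D\varpi_j,\qquad\sum_j\tau_j\lesssim\beta_Dk^{1/2}. \tag{4.2}$$
For $\mathcal Tg$, the last bound is $k^{1/2}$.

For bounded Hermitian functions $\rho_j$ supported in $\mathcal B_D$, let $\mathcal M_j[\rho_j]$ be $\mathcal M_{1j}$ with $\rho_j$ in place of $\hat g\Upsilon_j$. Define
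$$\mathcal D[\rho](x):=\sum_{t=1}^n\int\rho_t(\lambda)\mathrm e^{\mathrm i\lambda(x_t^{(t)}-x)}d\lambda+\sum_{j<n}\mathcal M_j[\rho_j](x).$$
Then $\mathcal Tg=\mathcal D[\hat g\Phi]$. We call $\mathcal D[\hat g\Upsilon]$ the *drift* of $\mathcal Sg$, and the rest its *noise*.

**Lemma 4.1.** *For every integer $\ell\ge1$,*
$$\big\|\,\|\mathcal D[\rho]\|_\infty\big\|_{2\ell}\lesssim\Big(\frac{d_n}D\Big)^{1/2\ell}\Big(\frac{e_n}D\Big)^{1/2}\sum_{j=0}^n\|\rho_j\|_\infty\,j^{-1/2}(1+j/k)^C.$$

*Proof.* Write $\mathcal M=\mathcal M_j[\rho_j]$, and put $V:=\|\rho_j\|_\infty^2j^{-1}(1+j/k)^Ce_n/D$. The squared increments of $\mathcal M(x)$ are $O(\|\rho_j\|_\infty^2/D^2)=O(V)$. Burkholder's (1973) inequality, with (4.1) and Lemmas 3.2(i) and 3.3(ii), gives
$$\mathbb E|\mathcal M(x)|^{2\ell}\lesssim\mathbb E\langle\mathcal M(x)\rangle^\ell+V^{\ell-1}\mathbb E\langle\mathcal M(x)\rangle\lesssim V^{\ell-1}\mathbb E\langle\mathcal M(x)\rangle.$$
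By (4.1) again, $\int\langle\mathcal M(x)\rangle dx\lesssim Vd_n$. Since $\mathcal M=\mathcal M*\varphi_{D/R}$, Hölder's inequality gives $\|\mathcal M\|_\infty^{2\ell}\lesssim D^{-1}\int|\mathcal M|^{2\ell}$. Thus $\mathbb E\|\mathcal M\|_\infty^{2\ell}\lesssim V^\ell d_n/D$.

The first sum in $\mathcal D[\rho]$ is $O(\sum_t\|\rho_t\|_\infty/D)$. This obeys the stated bound because $k/D\lesssim e_n$. ∎

In particular,
$$\big\|\,\|\mathcal Tg\|_\infty\big\|_{2\ell}\lesssim(d_n/D)^{1/2\ell}(ke_n/D)^{1/2}, \tag{4.3}$$
and the drift of $\mathcal Sg$ obeys the same bound multiplied by $\beta_D$. For large $\ell$, the right side of (4.3) is
$$\lesssim e_n(D/d_n)^c\ \text{ if }D\ge1,\qquad\lesssim n^{-c}e_n\ \text{ if }n^{r_1}/e_n\le D<1. \tag{4.4}$$
Consequently
$$\Lambda^*:=1+e_n^{-1}\sum_{D\ge n^{r_1}/e_n}\|\mathcal Tg_D\|_\infty=O_p(1).$$

**Lemma 4.2.** *At each $x$, the noise of $\mathcal Sg$ is $\prec k^{\delta_1}\{(e_n/D)^{1/2}+B/D\}$.*

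*Proof.* Put $U_j:=\varpi_jj^{\delta_1-1}\{(e_n/D)^{1/2}+B/D\}$. Recall that $\|u_t^{(j)}\|_2\lesssim j^{\delta_1-1/2}$ and $B^2\lesssim e_n$. By (4.1) and Lemmas 3.2 and 3.3, the brackets of $\mathcal M_{2j}$ and $\mathcal M_{3j}$ are $\prec U_j^2$. Their increments are
$$\prec\varpi_jD^{-1}(j^{\delta_1-1/2}+Bj^{\delta_1-1})\lesssim U_j.$$
Both martingales are therefore $\prec U_j$. The noise in $\mathbb E_0\mathcal Sg$ is at most $CD^{-1}\sum_t\varpi_t|u_t^{(t)}|\prec\sum_tU_t$. Summing over the lags completes the proof. ∎

Lemma 4.2 loses a small power of $n$. To avoid any loss at fine scales, we need to separate the position of the regressor from the recent innovations.

**Lemma 4.3.** *Let $D\ge D_0$, and put $\boldsymbol\zeta_t:=(\zeta_t,\dots,\zeta_{t-M+1})$ for some $M\le n$. Suppose each $F(\cdot,z)$ has spectrum in $[-C/D,C/D]$ and $L^1$ norm at most one. If $\mathbb EF(y,\boldsymbol\zeta_0)=0$ for all $y$, then*
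$$\sum_{t=1}^nF(x_t-x,\boldsymbol\zeta_t)\prec M^Cn^{-c}e_n.$$

*Proof.* The summands are $O(1/D)$, and Lemma 3.4 applies to them by Lemma 3.2(iii). With an error $\prec M^2n^{-r_1}e_n$, we may therefore replace the sum by $\sum_{t\ge M}G(x_t^{(M)}-x)$. Here
$$G(y):=\mathbb EF(y+Y,\boldsymbol\zeta_0),\qquad Y:=\sum_{l<M}a_l\epsilon_{-l}.$$
Because $F$ is centred and $\mathbb E|\epsilon_0|^{\alpha/2}<\infty$,
$$|\hat G(\lambda)|=|\mathbb E\hat F(\lambda,\boldsymbol\zeta_0)(\mathrm e^{\mathrm i\lambda Y}-1)|\lesssim1\wedge M^C|\lambda|^{\alpha/2}.$$
Write $G=\sum_{D'\gtrsim D}G*g_{D'}$. The contribution of scale $D'$ is $\mathcal D[\rho]$, where $\rho_j=0$ for $j<M$, and otherwise
$$\rho_j=\widehat{G*g_{D'}}\prod_{M\le l<j}\psi(a_l\lambda).$$
For $j\ge2M$ the product is $O(\varpi_j)$. So Lemma 4.1 bounds this contribution by $M^C(1\wedge D'^{-\alpha/2})$ times the right side of (4.3) at scale $D'$. By (4.4), that is $O(M^Cn^{-c}e_n)$ in every $L^{2\ell}$. ∎

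**Lemma 4.4.** *There is a $c>0$ such that the following holds for all small $\kappa>0$. Let $D_0\le D\le n^\kappa$ and $j\le n^{3\kappa/H}$. Let $\Gamma$ and $w_t$ be as in Lemma 3.3, or let $w_t\equiv1$. If $\Gamma$ has spectrum in $[-C/D,C/D]$, then*
$$\Big(\sum_t\Gamma_tw_t^2-3\Lambda^*e_n\|w_0\|_2^2\Big)_+\prec n^{-c}e_n.$$

*Proof.* Take $M=\lceil n^{c_1}\rceil$, with $c_1$ small, and let $\kappa$ be small relative to $c_1$. Form $\bar w_t$ from $w_t$ by discarding the lags $l\ge M$, and truncating and recentring $\tilde\eta$ at level $M$. (If $w_t\equiv1$, put $\bar w_t\equiv1$.) Then $|\bar w_t|\lesssim M^2$ and $\|\bar w_0\|_2\le\|w_0\|_2$.

The difference $w_t-\bar w_t$ is a sum of two weights, with $L^2$ norms $O(M^{\delta_1-1/2})$ and $O(M^{1-q/2})$. By Lemma 3.3(iii), their contributions are $\prec n^{-c}e_n$.

Next, $\Gamma_t\bar w_t^2=F(x_t-x,\boldsymbol\zeta_t)$, where $F(y,\boldsymbol\zeta_t):=\Gamma(y-\sum_{l<j}a_l\epsilon_{t-l})\bar w_t^2$. By Lemma 4.3, we may replace $F$ by $F_0(y):=\mathbb EF(y,\boldsymbol\zeta_0)$, with an error $\prec n^{-c}e_n$. Finally $F_0=F_0*\varphi_{D'}$ for a dyadic $D'\asymp D$. Hence
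$$\|\mathcal TF_0\|_\infty\le\|F_0\|_1\|\mathcal T\varphi_{D'}\|_\infty\le\|w_0\|_2^2\Lambda^*e_n.\qquad∎$$

**Proposition 4.1.** *Let $\kappa>0$ be small, and take any $O(n^C)$ triples $(D,g,x)$ with $D_0\le D\le n^\kappa$. Then w.p.a.1, for all these triples and all sets $J$ of lags,*
$$|\mathbb E_0\mathcal Sg(x)|+\sum_{j\in J}\sum_i|\mathcal M_{ij}(x)|\le C\Big(\frac{\Lambda^*e_n\log n}D\Big)^{1/2}\Big(\sum_{j\in J}\tau_j+n^{-c}\Big).$$
*The same holds for $\mathcal Tg$, and with any weight in place of $u_t$. The constant $C$ does not depend on that weight.*

*Proof.* Lags $j>n^{2\kappa/H}$ are negligible, since $\varpi_j$ is then smaller than every power of $n$. At the other lags, (4.1) and Lemma 4.4 bound each bracket by $C(\Lambda^*\tau_j^2+n^{-c})e_n/D$. The increments, and $\mathbb E_0\mathcal Sg$, are $\prec n^{C\kappa}B/D\lesssim n^{-c}(e_n/D)^{1/2}$.

Apply Lemma 3.1(i) on each event $\{Q-1<\Lambda^*\le Q\}$, $Q=1,\dots,n$, and take a union bound. As $\kappa$ is small, the errors $n^{-c}$ may be summed over the lags. ∎

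## 5 Proofs of the order estimates

### 5.1 Summation over scales

Proposition 4.1 and (4.2) show that, uniformly over $D_0\le D\le n^\kappa$,
$$\|\mathcal Sg_D\|_\infty\lesssim_p\beta_D\Big(\frac{ke_n\log n}D\Big)^{1/2},\qquad\|\mathcal Tg_D\|_\infty\lesssim_p\Big(\frac{ke_n\log n}D\Big)^{1/2}. \tag{5.1}$$

*Coarse scales.* We claim that
$$\sum_{D\ge1}\big(\|\mathcal Sg_D\|_\infty+D^{-1}\|\mathcal Tg_D\|_\infty\big)\lesssim_p(e_n\log n)^{1/2}+e_nb_n. \tag{5.2}$$
Consider
$$e_n^{1/2}\big(k^{\delta_1}D^{-1/2}+k^{1/2}D^{-3/2}\big). \tag{5.3}$$
For $D\le n^\kappa$, (5.1) bounds the summand by $\log^{1/2}n$ times (5.3). For $D>n^\kappa$, (4.3) and Lemma 4.2 bound it by (5.3), with the first term multiplied by $n^\iota$ and the second by $(d_n/D)^{1/2\ell}$. Here $\iota$ and $1/\ell$ are arbitrarily small.

If $H>1/3$ and $\delta\le H/2$, then (5.3) is $O(e_n^{1/2}D^{-c})$, and (5.2) follows.

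In every other case, $e_nb_n\gtrsim n^ce_n^{1/2}$. For small $\kappa$, the scales $D\le n^\kappa$ then contribute $o_p(e_nb_n)$. So does the first term of (5.3) at the remaining scales, because $\delta_1<\delta$. So does the second term if $H\ge1/3$. If $H<1/3$, the second term, including its factor $(d_n/D)^{1/2\ell}$, is
$$\lesssim(D/d_n)^c\,e_n/d_n . \tag{5.4}$$
This is summable over dyadic $D$, which proves (5.2).

*General kernels.* Let $f$ be integrable and of bounded variation. Since $g_D=\tilde g_D*g_D$,
$$\|\mathcal S(f_h*g_D)\|_\infty\le\|f_h*\tilde g_D\|_1\|\mathcal Sg_D\|_\infty,$$
and likewise for $\mathcal T$. Moreover
$$\|f_h*\tilde g_D\|_1\lesssim\|f\|_1\wedge\frac{D\|f\|_V}h,\qquad\Big\|f_h*\tilde g_D-\tilde g_D\int f\Big\|_1\lesssim\frac hD\|f^{[1]}\|_1, \tag{5.5}$$
where the bound involving $\|f\|_V$ is for $D<D^*$.

The scales $D_0\le D<1$ are summed using (5.1) and (5.5). By (4.3) and Lemma 4.2, the scales $D<D_0$ contribute $\prec\|f\|_Vn^{r_1}/h$.

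It remains to treat $f_h-f_h*\varphi_{D_*}$. At $y$, this is bounded by
$$Ch^{-1}\int(1+|y-hz|/D_*)^{-2}\,|df|(z).$$
By Lemma 3.3, $\max_t|u_t|\prec B$, and the largest number of $x_t$'s in an interval of length $D_*$ is $\prec1$. So this term contributes $\prec\|f\|_VB/h$.

Altogether, uniformly over $f$ and $h\in[\underline h_n/2,\bar h]$,
$$\frac{\|\mathcal Sf_h\|_\infty}{e_n}\lesssim_p(\|f\|_1\|f\|_V)^{1/2}\varsigma_n+\|f\|_1\Big\{\Big(\frac{\log n}{e_n}\Big)^{1/2}+b_n\Big\}+\|f\|_Vn^{-c}\varsigma_n. \tag{5.6}$$
This gives the first claim of Theorem 2.1(i). The second follows in the same way, using the second bound in (5.5) for $D\ge1$. ∎

### 5.2 The signal

**Lemma 5.1.** *The following hold uniformly over $h\in[\underline h_n/2,\bar h]$.*

*(i) If $f$ has bounded variation and $\int(1+|y|)|f(y)|dy<\infty$, then $\|e_n^{-1}\mathcal Tf_h-\Lambda_n\int f\|_\infty=o_p(1)$.*

*(ii) $\|\Lambda_n\|_\infty=O_p(1)$, and $\mathbb E\sup_{|x-x'|\le\iota d_n}|\Lambda_n(x)-\Lambda_n(x')|\lesssim\iota^c$.*

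*(iii) $\sup\{|x|:x\in A_n^\varepsilon\}\lesssim_pd_n$.*

*(iv) For each $\iota\in(0,1)$, w.p.a.1 on $E_n$, there is an interval on which $\varepsilon\le\mathcal L_n\le(1+\iota)\varepsilon$, and whose length $l_n$ satisfies $d_n\lesssim_pl_n$.*

*Proof.* Note that $\Lambda_n=e_n^{-1}\sum_{D\ge1}\mathcal Tg_D$. In (i), the scales below $1$ contribute $O_p(\varsigma_n)$, as in Section 5.1. By (4.4) and (5.5), the others contribute $O_p(\sum_{D\geq1}D^{-1}(D/d_n)^c)=o_p(1)$.

Part (ii) follows from (4.4) and Bernstein's bound $\|(\mathcal Tg_D)'\|_\infty\lesssim D^{-1}\|\mathcal Tg_D\|_\infty$.

For (iii), suppose $\mathcal L_n\ge\varepsilon$ at a point beyond $Qd_n$. By (i) and (ii), $\mathcal L_n\ge\varepsilon/2$ on an adjacent interval with length of order $d_n$. Integrating, a share of the sample that is bounded away from zero in probability, independently of $Q$, lies beyond $(Q-1)d_n$. This is unlikely for large $Q$, since $x_t/d_n$ is tight uniformly in $t\le n$.

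For (iv), $\Lambda_n$ is continuous and vanishes at infinity. So w.p.a.1 on $E_n$ it takes the value $(1+\iota/2)\varepsilon$. Now use (i) and (ii). ∎

### 5.3 The exact constant

We prove Theorem 2.1(ii). We may assume $h\le\bar h_n$ for some deterministic $\bar h_n\to0$.

*Step 1: reductions.* Each reduction below changes $e_n^{-1}\mathcal Sf_h$ by $O_p(b_n)$, uniformly in the accuracy chosen, plus a multiple of $\varsigma_n$ that is arbitrarily small in probability.

First replace $f$ by $f*(\varphi_{1/R}-\varphi_R)$, with $R$ large. This is justified by (5.6), because $\|f-f*\varphi_{1/R}\|_1$ and $\|f*\varphi_R\|_V$ are $O(1/R)$. Next, (5.6) allows us to restrict $h$ to the $O(\log n)$ relevant powers of $1+\iota$, and $x$ to $\iota h\mathbb Z$.

Now Proposition 4.1 applies to $g=f_h$, at the scale $D=h<1$. There $|\Upsilon_j|\lesssim\varpi_jj^{1/2}\|u_0\|_2$, so that $\sum_j\tau_j\lesssim\|u_0\|_2$. The same is true for any weight. We may therefore replace $u_t$ by a finite moving average of bounded, centred functions of the $\eta$'s, close to it in $L^2$.

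Let $i_0$ be the first lag with $a_{i_0}\neq0$. Since $\psi$ is uniformly continuous and in $L^{p_0}$, it vanishes at infinity. So does $\chi$, because trigonometric polynomials in $\epsilon_0$ approximate $\mathbb E(\eta_0\mid\epsilon_0)$ in $L^1$. Hence $\sum_{j>i_0}\tau_j\to0$ by dominated convergence, and those lags may be dropped.

We have thus replaced $h\mathcal Sf_h(x)$ by the martingale $\mathcal M(x)=\sum_{r=1}^n\xi_r(x)$, where
$$\xi_r(x):=\sum_{j\le i_0}(\mathbb E_r-\mathbb E_{r-1})Y_{r+j},\qquad Y_t:=f\Big(\frac{x_t-x}h\Big)u_t\mathbf 1\{t\le n\}.$$
Its increments are bounded, and $\sum_{x\in h\mathbb Z}|\xi_r(x)|\lesssim1$.

*Step 2: the bracket.* Put $F_t:=|f((x_t-x)/h)|$, which is $\mathcal F_{t-i_0}$-measurable. By Lemma 5.1, $\sum_tF_t\lesssim_pe_nh$ uniformly. Since $\epsilon_0$ has no atoms, $\mathbb E_{t-i_0-1}F_t=o(1)$ uniformly for $t>i_0$. In the sums below, Lemma 3.4 allows us to move the time of conditioning by a bounded amount, at a cost of $o_p(e_nh)$.

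In $\mathbb E_{r-1}\xi_r^2$, the cross product of lags $j<j'\le i_0$ is at most $CF_{r+j}\mathbb E_{r-1}F_{r+j'}$. Conditioning this on $\mathcal F_{r+j'-i_0-1}$ gives $o(1)F_{r+j}$. So the cross products are negligible.

The squares involving $Y_t$, conditioned on $\mathcal F_{t-i_0-1}$ and summed over $j$, give
$$\mathbb E_{t-i_0-1}Y_t^2-(\mathbb E_{t-i_0-1}Y_t)^2.$$
The last term is $o(1)\mathbb E_{t-i_0-1}F_t$. Hence $\langle\mathcal M(x)\rangle=\sum_tY_t^2+o_p(e_nh)$.

Lemma 4.3 now allows us to replace $u_t^2$ by its mean. By Lemma 5.1(i), uniformly on the grid,
$$\langle\mathcal M(x)\rangle=e_nh\{\sigma^2\|f\|_2^2\Lambda_n(x)+o_p(1)\}. \tag{5.7}$$

*Step 3: upper bound.* For deterministic $v\asymp e_nh$, Lemma 3.1(i) gives
$$\mathbb P\big\{|\mathcal M(x)|\ge(1+\iota)\{2v\log(d_n/h)\}^{1/2},\ \langle\mathcal M(x)\rangle\le v\big\}\le2(d_n/h)^{-1-\iota}.$$
Take a union over the grids for $x\in d_nI$ and $h$, and over finitely many values of $v/e_nh$. With (5.7), this gives the upper bound.

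*Step 4: lower bound.* We use a truncated second moment argument, of the kind familiar from the random energy model. Fix a subinterval $I'\subset I$, a deterministic $v\asymp e_nh$, and a small $\iota>0$. Let $x$ range over the $N\asymp d_n/h$ points of $h\mathbb Z\cap d_nI'$. Put
$$G:=(1-6\iota)\log N,\qquad\lambda:=(2G/v)^{1/2}\to0,\qquad W(x):=\sum_r\mathbb E_{r-1}|\xi_r(x)|.$$
By Lemma 3.1(ii), $W(x)\prec v$.

Let $\mathcal E(x)$ be the martingale $\prod_r\mathrm e^{\lambda\xi_r}/\mathbb E_{r-1}\mathrm e^{\lambda\xi_r}$. Stop it once it exceeds $\mathrm e^{(1+5\iota)G}$. Stop it also just before $\langle\mathcal M(x)\rangle$ would exceed $(1+\iota)v$, or $W(x)$ would exceed $N^{\iota/2}v$.

The increments are bounded, so
$$\log\mathbb E_{r-1}\mathrm e^{z\lambda\xi_r}=\tfrac12z^2\lambda^2\{1+o(1)\}\mathbb E_{r-1}\xi_r^2$$
for bounded $z$. Thus $\mathcal E^z\exp[-\frac12\{z(z-1)+o(1)\}\lambda^2\langle\mathcal M\rangle]$ is a martingale, where $\mathcal M$ is stopped with $\mathcal E$. Taking $z=1\pm\iota$ in Markov's inequality gives
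$$\mathbb E\big[\mathcal E;\ \mathcal E>\mathrm e^{(1+5\iota)G}\big]+\mathbb E\big[\mathcal E;\ \mathcal E<\mathrm e^{(1-5\iota)G},\ \langle\mathcal M\rangle\ge(1-\iota)v\big]\le2\mathrm e^{-\iota^2G}. \tag{5.8}$$

The relative increments of $\mathcal E(x)$ are $O(\lambda(|\xi_r(x)|+\mathbb E_{r-1}|\xi_r(x)|))$, and their absolute sum over $x$ is $O(\lambda)$. By the Cauchy–Schwarz inequality, with sums running up to the stopping times,
$$\operatorname{var}\sum_x\mathcal E(x)\lesssim\lambda^2\sum_x\mathbb E\sum_r\mathcal E_{r-1}(x)^2\,\mathbb E_{r-1}|\xi_r(x)|\le\lambda^2\cdot N^{1-\iota}\cdot N\cdot N^{\iota/2}v.$$
The last step uses $\mathcal E_{r-1}\le N^{1-\iota}$, and the fact that $W$ is predictable and $\mathcal E$ has mean one.

Outside an event of probability $O(n^{-c})$, the average of $\mathcal E(x)$ therefore exceeds $1/2$, while the two cases in (5.8) contribute less than $1/4$ to it. Suppose in addition that $|\langle\mathcal M(x)\rangle/v-1|\le\iota$ and $W(x)\le N^{\iota/2}v$ for all $x$. Then some $\mathcal E(x)$ is never stopped, and ends at or above $\mathrm e^{(1-5\iota)G}$. For that $x$,
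$$\mathcal M(x)\ge(1-4\iota)(2vG)^{1/2}.$$

This holds simultaneously for all $h$ in the grid, and for finitely many pairs $(I',v/e_nh)$. By (5.7) and Lemma 5.1(ii), these pairs can be chosen so that, with high probability, one of them applies where $\Lambda_n$ is nearly maximal on $d_nI$. The exception is when that maximum is below $\iota$, and then there is nothing to prove. Letting $\iota\downarrow0$ completes the proof. ∎

## 6 Proofs of the convergence rates

**Proof of Theorem 2.2.** By Lemma 5.1(i), the design matrix $e_n^{-1}[\mathcal T(K^{[i+j]})_h]$ equals $\mathcal L_n\mathcal K+o_p(1)$, uniformly in $x$. On $A_n^\varepsilon$, the weights defining $\hat m_p(x)$ are therefore $O_p(1/e_nh)$. They vanish when $|x_t-x|>h$, and they reproduce polynomials of degree $p$. With Theorem 2.1(i), this gives
$$\hat m_p-m_0=\frac{\mathcal SK_h^*}{e_n\mathcal L_n}+O_p(h^sL_n)+o_p(\varsigma_n+b_n) \tag{6.1}$$
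uniformly on $A_n^\varepsilon$. This proves (2.1).

For (2.2), use Lemma 5.1(iii) to cover $A_n^\varepsilon/d_n$ by finitely many short fixed intervals. On each, $\mathcal L_n$ is nearly constant, and Theorem 2.1(ii) applies. The first term in (6.1) then has supremum close to $\sigma\|K^*\|_2\mathcal L_n^{-1/2}\varsigma_n$ there, up to $O_p(b_n)$. This gives the upper bound, since $\mathcal L_n\ge\varepsilon$. Lemma 5.1(iv) gives the lower bound.

For the last assertion, expand $m_0$ to second order. The linear term is $hm_0'\,\mathcal T(K^{[1]})_h/(e_n\mathcal L_n)$, to which Theorem 2.1(i) applies. ∎

**Proof of Theorem 2.3.** Take $\delta<1/2-H$. Then $b_n\asymp d_n^{-1}$ and $\sum|\theta_la_l|<\infty$. We have $\int K^*=1$ and $\mathcal T\varphi'=-e_n\Lambda_n'$. By (6.1), it suffices to show that
$$\|\mathcal SK_h^*-\gamma_{xu}\mathcal T\varphi'\|_\infty=o_p(e_n/d_n).$$

The scales below $1$ contribute $O_p(e_n\varsigma_n)$. By (5.4), the scales $1\le D<d_n/Q$ contribute $\{Q^{-c}O_p(1)+o_p(1)\}e_n/d_n$.

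There remain finitely many scales $D\ge d_n/Q$. At these we may replace $K_h^**g_D$ by $g_D$, by (5.5), and the noise is negligible by Lemma 4.2. What is left is $\mathcal D[\hat g_D(\Upsilon-\mathrm i\lambda\gamma_{xu}\Phi)]$. Now $a_l$ is bounded, and
$$\chi(z)-\mathrm iz\,\mathbb E(\epsilon_0\eta_0)\psi(z)=o(|z|)\quad\text{as }z\to0.$$
Hence, for $|\lambda|\lesssim1/d_n$,
$$|\Upsilon_j-\mathrm i\lambda\gamma_{xu}\Phi_j|\lesssim d_n^{-1}\Big\{o(1)+\sum_{l\ge j}|\theta_la_l|\Big\}.$$
Lemma 4.1 shows that these scales contribute $o_p(e_n/d_n)$. Let $Q\to\infty$.

For the lower bound, $\int|\mathcal L_n|\le\|K\|_1d_n$, so $A_n^\varepsilon$ has measure at most $\|K\|_1d_n/\varepsilon$. W.p.a.1 on $E_n$, $\Lambda_n$ falls from $7\varepsilon/4$ to $5\varepsilon/4$ across an interval contained in $A_n^\varepsilon$. Apply the mean value theorem to $\log\Lambda_n$ on that interval. ∎

**Proof of Theorem 2.4.** Take $r_0\in(1/q,\nu)$ and $\delta<1/2-\nu$.

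*Part (i).* Let $z_i:=iQh$ for $|z_i|\le n$. Give $m_0$ the prior
$$m_0(y)=(1-\iota)Lh^s\sum_i\pm\,\Psi\Big(\frac{y-z_i}h\Big),$$
with independent fair signs. For large $Q$, these functions lie in $\Sigma(s,L)$. If $\mathcal R(\tilde m)<(1-\iota)\Psi(0)Lh^s$, then $\tilde m$ identifies the sign at every $z_i\in A_n^\varepsilon$.

Given the regressor, the signs pose independent Gaussian testing problems. Consider those $z_i$ in the interval of Lemma 5.1(iv), whose number is of order at least $d_n/h$ in probability. By (2.3) and Lemma 5.1(i), w.p.a.1 each of them has squared signal-to-noise ratio at most $2(1-\iota)\log(d_n/h)$. Its Bayes error is thus at least $(d_n/h)^{-1+\iota/2}$. On $E_n$, the probability of identifying all these signs therefore tends to zero.

*Part (ii).* The hypothesis is equivalent to $H>\nu$. So $b_n=o(h^s)$, and (2.1) gives the rate.

For $s\le1$, the bias is at most $Lh^s\{\int|y|^sK(y)dy+o_p(1)\}$. By (2.3) and the upper bound in (2.2), which does not use $E_n$, the stochastic error is at most $Lh^s\{\|\Psi\|_2^2/\int\Psi+o_p(1)\}$. The two constants sum to one, because $|y|^s+\Psi(y)=1$ on $[-1,1]$.

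*Part (iii).* By (ii) we may assume $H<1/3$; and here $\alpha=2$. Let $\kappa$ be small. For dyadic $D>n^\kappa$, put $N:=\lceil kn^{-\kappa}\rceil$ and $x_{t,D}:=x_{(t-N)\vee0}$, with $x_0:=0$. For intervals $I$ of length at most $2h$, define the instruments and the criterion
$$z_t(I):=\mathbf 1\{x_t\in I\}+\sum_{D>n^\kappa}\int_I\{g_D(x_{t,D}-x)-g_D(x_t-x)\}\,dx,$$
$$T(m):=\sup_I\Big|\sum_tz_t(I)\{y_t-m(x_t)\}\Big|.$$
Let $\tilde m$ minimise $T$ over $\Sigma(s,L)$, to within one. It can be chosen measurably from a countable dense subset.

We first show that
$$T(m_0)\lesssim_pe_nh^{s+1}. \tag{6.2}$$
The subtracted terms in $z_t(I)$ remove the scales $D>n^\kappa$ from the indicator. By Section 5.1, what remains of it contributes $O_p(he_n\varsigma_n+hn^{C\kappa}e_n^{1/2})$, which is of the required order.

For $D>n^\kappa$, split $\sum_tg_D(x_{t,D}-x)u_t$ into three parts.

- The terms $t\le N$ are at most $CD^{-1}|\sum_{t\le N}u_t|$. This has mean $O(N^{\delta_1+1/2}/D)$, which is $O(k^{\delta_1}(e_n/D)^{1/2})$.
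- For each $l<N$, $\sum_{t>N}g_D(x_{t-N}-x)\eta_{t-l}$ is a martingale. It is $\prec(e_n/D)^{1/2}$, by Lemmas 3.1 and 3.3(ii). Also $\sum_{l<N}|\theta_l|\lesssim k^{\delta_1}$.
- The rest is a covariance process with coefficients $\{\theta_{N+l}\}_{l\ge0}$. Lemma 4.2 bounds its noise. Since $d_k\asymp k^{1/2}c_k$, its drift has
$$|\Upsilon_j|\lesssim\varpi_jD^{-1}N^{\delta_1-1}\sum_{l<j}|a_l|\lesssim\varpi_jn^\kappa k^{\delta_1-1/2},$$
and Lemma 4.1 applies.

Summed over $D$, the suprema over $x$ are $O_p(n^{2\kappa}(e_n^{1/2}+e_nn^{\delta_1-1/2}))=o_p(e_nh^s)$. Integrating over $I$ gives (6.2).

Now put $\Delta:=\tilde m-m_0$ and
$$\mathcal N:=\sup_x\sum_t\mathbf 1\{|x_t-x|\le h\}|\Delta(x_t)|<\infty.$$
Since $\epsilon_0$ has all moments, the Marcinkiewicz–Zygmund inequality gives $\max_t|x_t-x_{t,D}|\prec d_N\lesssim n^{-c\kappa}D$. So w.p.a.1,
$$|z_t(I)-\mathbf 1\{x_t\in I\}|\lesssim n^{-c\kappa}\sum_{D>n^\kappa}\int_ID^{-1}(1+|x_t-x|/D)^{-2}\,dx.$$
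Multiplied by $|\Delta(x_t)|$ and summed over $t$, the right side is $O(n^{-c\kappa}\mathcal N\log n)$. Therefore
$$\sup_I\Big|\sum_t\mathbf 1\{x_t\in I\}\Delta(x_t)\Big|\le2T(m_0)+1+o(1)\mathcal N.$$

On $[x-h,x+h]$, $\Delta$ is within $Ch^s$ of its Taylor polynomial $P$ at $x$. The window splits into at most $p+1$ intervals on which $P$ does not change sign. Every window holds $O_p(e_nh)$ observations, uniformly. Hence
$$\mathcal N\le O_p(e_nh^{s+1})+o(1)\mathcal N,$$
so that $\mathcal N\lesssim_pe_nh^{s+1}$.

For $x\in A_n^\varepsilon$, the local polynomial weights reproduce $P(x)=\Delta(x)$ from the values $P(x_t)$. Thus $|\Delta(x)|\lesssim_p\mathcal N/(e_nh)+h^s\lesssim_ph^s$, uniformly in $x$. None of the random constants depends on $m_0$.

*Part (iv).* Choose $H'\in(H,\nu/\beta)$ and $0<a<(H'-H)/4$. Let $a_0=1$, and $a_l=-al^{H-1/2}$ for $l\ge1$. Let $\epsilon_t$ be the sum of a standard normal variable and an independent jump. The jump equals $\pm R_i$, where $R_i:=2^{i!}$, with probability $R_i^{-\beta}/2$ each ($i\geq1$), and is zero otherwise. Assumption 1 holds, with $\alpha=2$ and $d_n\asymp n^H$.

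Take $R=R_i$ and $n=\lceil R^{1/H'}\rceil$, and let $i\to\infty$. W.p.a.1, each of $|\epsilon_1|,\dots,|\epsilon_n|$ is either below $R/12$ or above $11R/12$. We claim that also
$$\max_{t\le n}|x_t-\epsilon_t|\le R/4\quad\text{w.p.a.1.} \tag{6.3}$$
Apart from a bounded multiple of $\epsilon_0$, $x_t-\epsilon_t$ is a linear combination of earlier innovations. Its coefficients are bounded by $a$, and their squares sum to $O(n^{2H})$. The normal parts contribute $O_p(n^H\log n)$, uniformly in $t$. The jumps larger than $R$ contribute a variance smaller than every power of $n$. By Bennett's inequality, the other jumps contribute more than $R/8$ with probability at most
$$2\{Cn^{2H}/(aR^2)\}^{1/(8a)}=o(1/n).$$
This proves (6.3).

Let $\pi:=\mathbb P(|\epsilon_0|>R/2)\sim R^{-\beta}$. Let $w$ be smooth, equal to $0$ on $[-1/3,1/3]$ and to $1$ outside $[-2/3,2/3]$. With $Z_t$ i.i.d. $N(0,\sigma^2)$ and independent of the regressor, consider the two models
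$$m_0=0,\quad u_t=Z_t;\qquad\qquad m_0(x)=\pi-w(x/R),\quad u_t=Z_t+\mathbf 1\{|\epsilon_t|>R/2\}-\pi.$$
Both regression functions lie in $\Sigma(s,L)$ for large $n$. By (6.3), w.p.a.1 both models give $y_t=Z_t$ for all $t\le n$, so the data are identical.

By Lemma 5.1(iii), $A_n^\varepsilon\subset[-R/3,R/3]$ w.p.a.1. On that interval the two regression functions differ by $\pi$. So w.p.a.1 on $E_n$, every estimator has $\mathcal R(\tilde m)\ge\pi/2$ in at least one of the models. Finally $\pi/2\asymp n^{-\beta H'}$, which exceeds $n^ch^s$ for small $c$ because $\beta H'<\nu$. ∎
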